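# The finite-size bias of Lempel-Ziv complexity and its relation to effective measure complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The normalised Lempel-Ziv complexity $c_{LZ}(N)$ of a string of length $N$ converges to the entropy density $h$. This article determines the next term. For stationary ergodic sources with $h>0$ that satisfy $P(vw)\le D\,P(v)P(w)$, including all irreducible hidden Markov models of positive entropy, we prove that $c_{LZ}(N)=h+[K+o(1)]/\ln N$, almost surely and in mean. The constant $K$ is explicit, and involves an effective measure complexity weighted by surprisal. Lattice sources add a periodic correction, which is bounded explicitly. We also show that finite effective measure complexity does not suffice: the bias can then be as large as $(\ln N)^{-1/2-o(1)}$, and this exponent is optimal. The results give a bias-corrected estimator of $h$ and the limiting error of a recent estimator of the effective measure complexity.

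> Counting Lempel-Ziv factors is a common way to measure the unpredictability of a signal. The count converges only logarithmically, so its systematic error matters. Here that error is calculated. Factors tend to end on surprising symbols, and the next factor pays again for what the source remembers at that point. The balance of the two effects decides whether the entropy is overestimated or underestimated.

## I. Introduction

Let $C_{LZ}(N)$ be the number of factors in the Lempel-Ziv factorisation [2] of the first $N$ symbols of a source. For a stationary ergodic source, almost surely [3,4],

$$c_{LZ}(N)\equiv\frac{C_{LZ}(N)\ln N}{N}\longrightarrow h. \tag{1}$$

Aragón-Pérez *et al.* [1] build their estimation procedures on this limit. From numerical curves they propose the finite-size law $C_{LZ}=hN/\log N-\kappa$, with $\kappa$ constant. They then insert $c_{LZ}$ into an estimator of the effective measure complexity, where its error is multiplied by a block length of order $\ln N$. Both steps depend on the term that follows $h$ in (1).

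Several related results are known. For finite-memory sources and a fixed database, Wyner [5] obtained the leading redundancy and compared factor lengths with the passage times of a random walk. Savari [6] bounded the redundancy of the string-matching code for unifilar sources. The mean length of a match starting at a *prescribed* position is known to constant order for memoryless and Markov sources [7,8]. Sharp second-order results for a factor count concern the different, 1978, parsing [9,10]. For hidden Markov sources, Barnfield *et al.* [11] proved a first-order law for a related parsing.

To our knowledge, the second-order term of (1) has not been determined before. The difficulty is that factors do not start at prescribed positions. For a source with memory, the positions chosen by the factorisation are atypical, and this changes the constant.

This article is analytical and reports no simulations. Sections II and III define the sources and magnitudes. Section IV contains the two theorems, Section V their consequences for estimation, and Section VI some examples. The longer demonstrations are in the appendices.

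## II. Strings, stationarity and decoupling

A source is a stationary ergodic law $P$ on bi-infinite strings $u$ over an alphabet of $\alpha<\infty$ symbols. We assume $h>0$, use natural logarithms, and ignore words of probability zero.

We write $u_a^b=u_a\ldots u_b$, and $\theta$ for the left shift. The past is $u^-=\ldots u_{-1}u_0$ and the future is $u^+=u_1u_2\ldots$, with laws $P^-$ and $P^+$. The block entropy is $H_\ell$ and the entropy gain is $\Delta H_\ell=H_\ell-H_{\ell-1}$. The letter $C$ denotes constants that depend only on the source.

A source is *decoupled* if there is a constant $D$ such that

$$P(vw)\le D\,P(v)P(w)\qquad\text{for all words }v,w. \tag{2}$$

This is the upper decoupling condition of [11]. It holds for every irreducible finite-state source, with $1/D$ the smallest stationary probability of a state. Indeed, $P(w\mid\text{state})\le P(w)/P(\text{state})$. The automaton may be periodic or non-unifilar, and may have forbidden transitions. Gibbs measures with Hölder potentials also satisfy (2).

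## III. Surprisal and effective measure complexity

The surprisal of a symbol is

$$\iota_t=-\ln P(u_t\mid u_{t-1},u_{t-2},\ldots).$$

It has mean $h$ and satisfies $P(\iota_t>x)\le\alpha e^{-x}$.

By (2), $P$ has a density $q\le D$ with respect to $P^-\otimes P^+$. Its logarithm $I=\ln q$ is the pointwise mutual information between past and future. The effective measure complexity [12,13] is

$$E=\sum_{\ell\ge1}(\Delta H_\ell-h)=\mathbb E[I].$$

The factorisation is governed by a different average, in which the cut is weighted by the surprisal of the symbol just before it:

$$E_*=\frac{\mathbb E[\iota_0I]}{h}. \tag{3}$$

With $\gamma$ Euler's constant, put

$$K=(1-\gamma)h-\tfrac12\mathbb E[\iota_0^2]+hE_*. \tag{4}$$

The source is *lattice* if, for some $\lambda>0$ and some measurable $\psi$,

$$\iota_1\equiv\psi\circ\theta-\psi\pmod\lambda\quad\text{almost surely}. \tag{5}$$

Appendix D shows that there is then a largest such $\lambda$, called the span. For a unifilar automaton whose state is determined by the past, (5) says that the logarithm of the probability of every cycle lies in $\lambda\mathbb Z$. We shall need

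$$\epsilon_\lambda=\sum_{k\ne0}\left|\Gamma(1+2\pi\mathrm ik/\lambda)\right|,$$

which is about $10^{-5}$ for $\lambda=\ln2$ and smaller for smaller $\lambda$.

## IV. Lempel-Ziv factorisation

For $t\ge0$, let $\eta(t)$ be the least $t'>t$ such that $u_{t+1}^{t'}$ has no occurrence starting in $[1,t]$. The factors end at $\eta(0),\eta(\eta(0)),\ldots$, and $C_{LZ}(N)$ counts those that meet $[1,N]$.

We compare this with a *threshold factorisation* at level $s$. Take independent variables $G_k$, independent of $u$, with the Gumbel law $P(G\le x)=\exp(-e^{-x})$. Set $b_0=0$ and

$$b_{k+1}=\min\{t>b_k:\ -\ln P(u_{b_k+1}^t)>s+G_k\}. \tag{6}$$

Given the string, a factor continues beyond a non-empty prefix $w$ with probability $1-\exp[-e^sP(w)]$. The Gumbel threshold comes from the renewal treatment of tries by Janson [14].

For $s=\ln n$ and $B=\lfloor n^{1/100}\rfloor$, let $B\varrho_n$ be the expected number of $b_k$ in $(0,B]$.

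### A. Properties of the factorisations

The following hold for every decoupled source.

**1.** Let $\mathcal V_n$ be the set of distinct words of $u_1^n$. For all deterministic coefficients with $|\beta(w)|\le P(w)$,

$$\mathbb E\Big|\sum_w\beta(w)\big[\mathbf 1\{w\notin\mathcal V_n\}-e^{-nP(w)}\big]\Big|\le Cn^{-1/50}. \tag{7}$$

**Demonstration:** See Appendix B.

This takes the place of the identity, stated in [1], between $h$ and the growth rate of the number of distinct words. Taken literally that identity fails, since the infinite output of a biased coin contains every binary word. The limit (1) is unaffected.

**2.** Almost surely and in $L^1$,

$$C_{LZ}(N)=\sum_{n\le N}\varrho_n+O(N^{1-1/200}). \tag{8}$$

**Demonstration:** See Appendix C.

**3.** As $n\to\infty$,

$$h/\varrho_n=\ln n+A(\ln n)+o(1). \tag{9}$$

For a non-lattice source, $A$ is the constant

$$A_0=\gamma+\frac{\mathbb E[\iota_0^2]}{2h}-E_*.$$

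For span $\lambda$, $A$ is the continuous $\lambda$-periodic function (E4), and

$$h|A-A_0|\le\epsilon_\lambda\left(\tfrac12\mathbb E[\iota_0^2]+\mathbb E[\iota_0|I|]\right).$$

**Demonstration:** See Appendices D and E.

For a memoryless source, $E_*=0$ and $A_0$ is the classical constant in the depth of a trie [7,14].

### B. Entropy density and the factorisation to second order

**Theorem 1.** *For every decoupled source, almost surely and in $L^1$,*

$$c_{LZ}(N)=h+\frac{\mathcal K(\ln N)+o(1)}{\ln N}. \tag{10}$$

*If the source is non-lattice, $\mathcal K$ is the constant $K$ of (4). If it has span $\lambda$, then $\mathcal K$ is continuous and $\lambda$-periodic, and*

$$|\mathcal K-K|\le\epsilon_\lambda\left(\tfrac12\mathbb E[\iota_0^2]+\mathbb E[\iota_0|I|]\right).$$

**Demonstration:** By (9),

$$\varrho_n=\frac h{\ln n}-\frac{hA(\ln n)+o(1)}{\ln^2n}.$$

Insert this in (8) and use

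$$\sum_{2\le n\le N}\frac1{\ln n}=\frac N{\ln N}+\frac{N}{\ln^2N}+O\Big(\frac N{\ln^3N}\Big).$$

Since $A$ is bounded and uniformly continuous, a Riemann sum gives (10) with

$$\mathcal K(s)=h-h\int_0^1A(s+\ln x)\,dx.$$

Finally, $h-hA_0=K$. ∎

### C. Finitary sources

Condition (2) bounds $I$ pointwise. One may ask whether a bound on its mean, $E<\infty$, would suffice.

The classical tool gives much less than (10). Ziv's inequality for parsings into distinct words [15, Sec. 13.5], with $C_{LZ}=O(N/\ln N)$ [2], yields for every $m$

$$\mathbb E[c_{LZ}(N)]\le\Delta H_{m+1}+O\Big(\frac{m+\ln\ln N}{\ln N}\Big).$$

If $E<\infty$, monotonicity gives $\Delta H_m-h=o(1/m)$. Optimising in $m$,

$$\mathbb E[c_{LZ}(N)]\le h+o\big((\ln N)^{-1/2}\big).$$

The exponent in this bound cannot be improved.

**Theorem 2.** *There is a source on three symbols, with bounded surprisal and finite $E$ and $E_*$, such that for some $c>0$ and infinitely many $N$,*

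$$\mathbb E[c_{LZ}(N)]\ge h+\frac{c}{(\ln N)^{1/2}(\ln\ln N)^3}.$$

**Demonstration:** See Appendix F.

In this source, the factor ends lock onto rare positions where the memory is large.

## V. Estimation of entropic magnitudes

### A. Entropy density

By Theorem 1,

$$C_{LZ}(N)-\frac{hN}{\ln N}=[\mathcal K(\ln N)+o(1)]\frac N{\ln^2N}.$$

A constant offset $\kappa$ is therefore impossible asymptotically unless $\mathcal K\equiv0$.

For a non-lattice source, the leading bias can be removed without knowing the source. Almost surely and in $L^1$,

$$2c_{LZ}(N)-c_{LZ}(\lfloor\sqrt N\rfloor)=h+o(1/\ln N).$$

Both terms come from one factorisation. Likewise, $[c_{LZ}(\lfloor\sqrt N\rfloor)-c_{LZ}(N)]\ln N$ converges to $K$.

### B. Effective measure complexity

The estimator of [1] is the peak value of $\widehat H_n-n\,c_{LZ}(N)$ over $n\le n_N$. The cutoff comes from $n\alpha^n\le Nh$, so $n_N\sim\ln N/\ln\alpha$. To isolate the effect of $c_{LZ}$, take the block entropies to be exact. Then, for a decoupled source, almost surely,

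$$\max_{n\le n_N}\,[H_n-n\,c_{LZ}(N)]=E+\frac{\max\{-\mathcal K(\ln N),0\}}{\ln\alpha}+o(1). \tag{11}$$

**Demonstration:** Uniformly in $n\le n_N$, the bracket equals

$$(H_n-nh)-\frac{n\,\mathcal K(\ln N)}{\ln N}+o(1),$$

and $H_n-nh$ increases to $E$. This gives the upper bound. It is attained at $n=n_N$ when $\mathcal K<0$, and at any $n\to\infty$ with $n=o(\ln N)$ otherwise. ∎

The same holds for estimates $\widehat H_n$ whose error is uniformly $o(1)$. For a non-lattice source, the procedure is then consistent exactly when $K\ge0$.

## VI. Case studies

The three automata are those of [1]. We write $\bar\tau=1-\tau$ and take all parameters in $(0,1)$.

**Memoryless sources.** Here $I=0$, so

$$K=(1-\gamma)h-\tfrac12\sum_ap_a\ln^2p_a.$$

A coin with probabilities $0.1$ and $0.9$ is non-lattice and has $K\approx-0.133$. The right side of (11) tends to about $0.28$ bits, although $E=0$.

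**Two-state symmetric process.** For the binary chain that changes symbol with probability $\tau$, symmetry gives $\mathbb E[I\mid u^-]=\ln2-h$. Hence $E_*=E$ and

$$K=h(1-\gamma+\ln2-h)-\tfrac12(\tau\ln^2\tau+\bar\tau\ln^2\bar\tau).$$

**Even process.** The state is determined both by the past and by the future, so $I=-\ln P(\text{state})$. The states have probabilities $1/(1+\tau)$ and $\tau/(1+\tau)$, which gives

$$K=h[1-\gamma+\ln(1+\tau)]+\frac{\tau\ln^2\tau-\bar\tau\ln^2\bar\tau}{2(1+\tau)}.$$

**Random-random-XOR process.** Let a block be $a_1a_2a_3$, with $a_3=a_1\oplus a_2$, and let $P(a_j)$ be the marginal law of its $j$th symbol. Only the first two symbols carry surprisal. After them, $I$ equals $\ln3-\ln P(a_1)$ and $\ln3-\ln P(a_3)$ respectively. Hence

$$K=h(1-\gamma+\ln3)+\tfrac13\mathbb E[\ln P(a_2)\ln P(a_3)]>0.$$

## VII. Conclusions

For decoupled sources, the Lempel-Ziv estimate of the entropy density has a deterministic error term of order $1/\ln N$. Its coefficient depends on the second moment of the surprisal and on the memory left after surprising symbols, and it can have either sign. For general finitary sources, the worst-case exponent is $1/2$ rather than $1$.

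These results are asymptotic. We give no rate for the $o(1)$ in (10), so its size for short strings remains open.

## Appendix A: Elementary consequences of decoupling

**Domination.** Given the string up to a fixed time or a stopping time, its continuation has density at most $D$ with respect to $P^+$. This follows from (2) and is used throughout.

**Word counts.** An ergodic source with $h>0$ has no atoms, so compactness gives $\max_{|w|=\ell}P(w)\to0$. By (2), there is an $r$ such that appending $r$ symbols divides the probability of any word by at least $e$. Thus at most $r$ prefixes of a string have $-\ln P$ in a given half-open unit interval.

Summing over these intervals gives, for $\epsilon\le1/2$,

$$\#\{w:P(w)\ge\epsilon\}\le\frac C\epsilon,\qquad\sum_{P(w)\ge\epsilon}P(w)\le C\ln\frac1\epsilon,\qquad\sum_{P(w)\le\epsilon}P(w)^2\le C\epsilon. \tag{A1}$$

Also, $P(w)\ge\epsilon$ implies $|w|\le C\ln(1/\epsilon)$.

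**Repeats.** A word starting at both $1-d$ and $1$ is a prefix of the periodic continuation of $u_{1-d}^0$. The probabilities of these prefixes decrease geometrically. Conditioning on the past gives, for every $d\ge1$,

$$\sum_{P(w)\le\epsilon}P(w\text{ starts at }1-d\text{ and at }1)\le C\epsilon. \tag{A2}$$

**Finite windows.** Define

$$q_{j,\ell}=\frac{P(u_{1-j}^{\ell})}{P(u_{1-j}^0)P(u_1^\ell)},\qquad q_{\infty,\ell}=\frac{P(u_1^\ell\mid u^-)}{P(u_1^\ell)}.$$

Under $P^-\otimes P^+$, these are conditional expectations of $q$. Doob's $L^2$ inequality, applied in each coordinate, gives

$$\Big\|\sup_{j,\ell\ge m}|q_{j,\ell}-q_{m,m}|\Big\|_2\le4\|q-q_{m,m}\|_2\to0.$$

Since $q>0$ $P$-almost surely, the decreasing sequence

$$O_m=\sup_{m\le j\le\infty,\ \ell\ge m}|\ln q_{j,\ell}-I|\quad\text{tends to }0\quad P\text{-almost surely}. \tag{A3}$$

**Ergodic sums.** For every $\epsilon>0$ and every function $f$ of $M$ consecutive symbols,

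$$\Big\|\sum_{t=1}^n(f\circ\theta^t-\mathbb Ef)\Big\|_2\le C_\epsilon Mn^{1/2+\epsilon}\|f\|_2. \tag{A4}$$

To prove this, let $\Pi^-$ and $\Pi_g$ be the conditional expectations given $u^-$ and given $(u_t)_{t>g}$. Let $\Pi_\infty$ be the strong limit of $\Pi_g$. The operator $\Pi^-\Pi_0$ has kernel $q$, so its squared Hilbert-Schmidt norm is at most $D$. By compactness,

$$\rho_g=\|\Pi^-(\Pi_g-\Pi_\infty)\|\to0.$$

The range of $\Pi_\infty$ is shift invariant. If $e_1,\ldots,e_k$ are orthonormal in it, martingale convergence gives $\|\Pi^-(e_j\circ\theta^{-t})\|\to1$. Hence $k\le D$, and the range is finite-dimensional. By ergodicity, the shift has no eigenvalue $1$ on its mean-zero part, so ergodic sums there are bounded.

We now use the usual doubling argument for $\rho$-mixing sequences. Let $f$ have mean zero and norm one, and call the left side of (A4) $\sigma(n)$. Two sums of $n$ terms, separated by $g+M$ omitted terms, have inner product at most $\rho_g\sigma(n)^2+C\sigma(n)$. Therefore

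$$\max\{\sigma(2n),\sigma(2n+1)\}\le\sqrt{2+2\rho_g}\,\sigma(n)+C_gM.$$

Choose $g$ with $\sqrt{2+2\rho_g}\le2^{1/2+\epsilon}$ and iterate. ∎

## Appendix B: Distinct words follow a Poisson law

We divide the words into three classes.

*Words with $P(w)\le n^{-11/10}$.* The bracket in (7) has mean modulus at most $2nP(w)$. By (A1), these words contribute $O(n^{-1/10})$.

*Words with $P(w)\ge n^{-9/10}$.* Apply (A4), with $\epsilon=1/40$, to the number of occurrences of $w$. Chebyshev's inequality gives

$$P(w\notin\mathcal V_n)\le\frac{Cn^{1/20}\ln^2n}{nP(w)}\le Cn^{-1/20}\ln^2n.$$

By (A1), these words contribute $O(n^{-1/20}\ln^3n)$.

*The remaining words.* They have length at most $M=O(\ln n)$ and total probability $O(\ln n)$. Cut $u_1^n$ into $R=\lfloor n/m\rfloor$ blocks of length $m=\lfloor\sqrt n\rfloor$. Let $N_k(w)$ count the occurrences starting in the first $m-M$ places of block $k$. Put

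$$p_w=(m-M)P(w),\qquad U_k(w)=\mathbf 1\{N_1(w)=\cdots=N_k(w)=0\}.$$

Replacing $\mathbf 1\{w\notin\mathcal V_n\}$ by $U_R(w)$, and $e^{-nP(w)}$ by $(1-p_w)^R$, costs at most

$$C(RM+m)P(w)+Rp_w^2=O(n^{-3/10})$$

per word in mean. Telescoping gives

$$\sum_w\beta(w)[U_R(w)-(1-p_w)^R]=\sum_{k=1}^R\sum_w\beta_k(w)[p_w-\mathbf 1\{N_k(w)\ge1\}],$$

where $\beta_k(w)=\beta(w)U_{k-1}(w)(1-p_w)^{R-k}$. This coefficient is determined before block $k$ and has modulus at most $n^{-9/10}$.

By (A2), replacing the last indicator by $N_k(w)$ costs at most $CRm^2n^{-18/10}=O(n^{-3/10})$ in mean.

Given the symbols before block $k$, the inner sum is now a centred ergodic sum of a function of $M$ symbols, bounded by $Mn^{-9/10}$. Domination and (A4), with $\epsilon=1/4$, bound the total by

$$CRM^2m^{3/4}n^{-9/10}=O(n^{-1/40}\ln^2n).$$

This proves (7). ∎

## Appendix C: The two factorisations have the same rate

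Fix $N\le n<2N$. Put $m=\lfloor\sqrt N\rfloor$, $s=\ln n$ and $B=\lfloor n^{1/100}\rfloor$.

### 1. A frozen vocabulary

Given a finite prefix-closed set $\mathcal V$, factorise a string by repeatedly taking the shortest prefix not in $\mathcal V$. Let $X_{\mathcal V}$ be the number of factor ends in $(0,B]$, and $\overline X_{\mathcal V}$ its mean under $P^+$. We claim that

$$\mathbb E|\overline X_{\mathcal V_n}-B\varrho_n|\le CB^2n^{-1/50}. \tag{C1}$$

For $|v|\le B$, let $W(v)$ be the expected number of threshold factor ends in $(|v|,B]$, given that the string begins with $v$ and a factor starts just after $v$. Put $\Psi_v(w)=1+W(vw)$ if $|vw|\le B$, and $\Psi_v(w)=0$ otherwise. Then $W(v)$ is the conditional mean of $\Psi_v$ at the next threshold factor, and $W$ of the empty word is $B\varrho_n$.

Telescope $W$ along the $\mathcal V$-factorisation. Its factor ends are stopping times, so

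$$|\overline X_{\mathcal V}-B\varrho_n|\le\sum_{|v|\le B}P(v)|d_v|.$$

Here $d_v$ is the difference between the conditional means of $\Psi_v$ at the next $\mathcal V$-factor and at the next threshold factor.

Write $\Psi_v$ as the sum of its increments along the prefixes of the factor. This gives

$$d_v=\sum_{|w|\ge1}\beta_v(w)\big[e^{-nP(w)}-\mathbf 1\{w\notin\mathcal V\}\big],$$

$$\beta_v(w)=\sum_aP(wa\mid v)\,[\Psi_v(wa)-\Psi_v(w)],$$

where $a$ runs over the alphabet. Since $|\beta_v(w)|\le(B+1)DP(w)$, (7) proves (C1).

### 2. The growing vocabulary

Let $Z(a,b]$ count the true factor ends in $(a,b]$. The map $\eta$ is non-decreasing, because a suffix of a repeated word is repeated. The orbit of any $t$ under $\eta$ therefore interlaces with the true factor ends. Its number of points in $(t,t+B]$ differs from $Z(t,t+B]$ by at most one.

For $n\le t<n+m$, that number equals $X_{\mathcal V_n}(\theta^tu)$ unless some $t'\in[t,t+B)$ is *bad*. Here bad means that a word $w\notin\mathcal V_n$, with $|w|\le B$, starts at $t'+1$ and also at an earlier positive position.

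That earlier occurrence ends after $n$, so it lies at distance at most $m+2B$. By (A2), words with $P(w)\le n^{-3/4}$ make $t'$ bad with probability $O(n^{-1/4})$. By domination and (7), the other words contribute at most

$$D\sum_{P(w)>n^{-3/4}}P(w)\,P(w\notin\mathcal V_n)=O(n^{-1/50}).$$

Hence

$$\mathbb E|Z(t,t+B]-X_{\mathcal V_n}(\theta^tu)|\le1+CB^2n^{-1/50}. \tag{C2}$$

### 3. Summation

Given $u_1^n$, the function $X_{\mathcal V_n}$ depends on $B$ symbols and is bounded by $B$. Domination and (A4) give

$$\mathbb E\Big|\sum_{t=n}^{n+m-1}\big[X_{\mathcal V_n}(\theta^tu)-\overline X_{\mathcal V_n}\big]\Big|\le CB^2m^{3/4}.$$

Also,

$$Z(n,n+m]=B^{-1}\sum_{t=n}^{n+m-1}Z(t,t+B]+O(B).$$

Combining these with (C1) and (C2),

$$\mathbb E|Z(n,n+m]-m\varrho_n|\le CmN^{-1/100}.$$

For $N\le N'\le2N$ we have $Z(N,N']=m^{-1}\sum_{n=N}^{N'-1}Z(n,n+m]+O(m)$. Therefore

$$\mathbb E\max_{N\le N'\le2N}\Big|Z(N,N']-\sum_{n=N}^{N'-1}\varrho_n\Big|\le CN^{1-1/100}.$$

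Summing over $N=2^j$ gives (8) in $L^1$. Markov's inequality and the Borel-Cantelli lemma give it almost surely. ∎

## Appendix D: A renewal theorem for word probabilities

Define $S_t$, $t\in\mathbb Z$, by $S_0=0$ and $S_t-S_{t-1}=\iota_t$. Put $Y_\ell=-\ln P(u_1^\ell)$. By (A3),

$$Y_\ell-S_\ell=\ln q_{\infty,\ell}\to I.$$

On $\Omega=\{(u,y):0<y\le\iota_0(u)\}$, take the probability measure $\mu=P(du)\,dy/h$. For real $x$, define

$$\Phi(u,x)=(\theta^\nu u,\ S_\nu-x),\qquad\nu=\min\{t\in\mathbb Z:S_t>x\},$$

$$\Phi^+(u,x)=(\theta^Lu,\ Y_L-x),\qquad L=\min\{\ell\ge1:Y_\ell>x\}.$$

Note that $\Phi(u,x)=\Phi(\theta u,x-\iota_1)$. The rule $\phi_s\Phi(u,x)=\Phi(u,x+s)$ defines the special flow under the surprisal, which preserves $\mu$ and is ergodic. On each set $\{\nu=t\}$, $\Phi$ carries $P\otimes dx$ to $h\mu$. It therefore maps absolutely continuous laws to absolutely continuous laws.

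A *test function* $f(u,y)$ is bounded, Lipschitz in $y$, and depends on finitely many symbols. Test functions are dense in $L^2(\mu)$.

### 1. The two crossings agree

Let $(u,x)$ have a law absolutely continuous with respect to $P\otimes dx$. The laws of

$$\Phi(u,s+x-I)=\phi_s\Phi(u,x-I)$$

are then absolutely continuous with respect to $\mu$, uniformly in $s$.

The set where $y\le\epsilon$ or $y\ge\iota_0-\epsilon$ has $\mu$-measure at most $2\epsilon/h$. So, uniformly in $s$, the level $s+x-I$ is unlikely to lie within a small $\epsilon$ of $S_{\nu-1}$ or $S_\nu$. Since $Y_\ell-S_\ell\to I$ and $Y_\ell$ is non-decreasing, we conclude:

**(D1)** As $s\to\infty$, the points $\Phi^+(u,s+x)$ and $\Phi(u,s+x-I)$ have the same first component with probability tending to one. The difference of their second components tends to zero in probability.

### 2. Weak limits of the flow

We adapt the weak-limit form of the Hopf argument, due to Babillot [16] and Coudène [17].

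Let $\mathcal N$ be the space of $f\in L^2(\mu)$ with $f\circ\phi_s\to0$ weakly as $s\to+\infty$. Membership is equivalent to $\langle f\circ\phi_s,f\rangle\to0$, so $s\to-\infty$ defines the same space. Consequently, $\mathcal W=\mathcal N^\perp$ is the closed span of the weak limit points of $f\circ\phi_s$, with $f$ a test function, in either direction of time.

As $s\to-\infty$, $f(\Phi(u,x+s))$ eventually depends only on $(u^-,x)$. As $s\to+\infty$, (D1) shows that $f(\Phi(u,x+s-I))$ is approximated in probability by functions of $(u^+,x)$. Both properties pass to weak-* limits of bounded functions. They then pass to closed spans, through almost everywhere convergent subsequences. Every $F\in\mathcal W$ therefore satisfies, almost everywhere,

$$F(\Phi(u,x))=F^-(u^-,x),\qquad F(\Phi(u,x-I))=F^+(u^+,x). \tag{D2}$$

So $F^-(u^-,\cdot)$ is a translate of $F^+(u^+,\cdot)$ for $P$-almost every $u$. As $P\ll P^-\otimes P^+$, this happens on a set of positive product measure. By Fubini's theorem, there is one function $F_0$ of which $F(\Phi(u,\cdot))$ is a translate with positive probability. That event is shift invariant, so it has probability one.

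Suppose that $F_0$ has no non-zero period. Then $F(\Phi(u,x))=F_0(x+\psi(u))$ for a unique, measurable, real $\psi$, and $\iota_1=\psi\circ\theta-\psi$. This is impossible, because $S_t\to\infty$ whereas $\psi\circ\theta^t-\psi$ is tight.

Thus every $F\in\mathcal W$ is periodic under the flow, and so is a sum of eigenfunctions. Conversely, all eigenfunctions lie in $\mathcal W$. By ergodicity the eigenvalues are simple and form a countable group. The sum $\sum_j2^{-j}e_j$ over all normalised eigenfunctions must itself be periodic. Hence the group is either $\{0\}$ or $(2\pi/\lambda)\mathbb Z$.

An eigenfunction of frequency $2\pi/\lambda$ has the form $\exp[2\pi\mathrm i(x+\psi(u))/\lambda]$ at $\Phi(u,x)$, with $\psi$ solving (5). Every solution of (5) gives one. The two cases are therefore the non-lattice case and that of span $\lambda$.

In the lattice case put $\mathbb T=\mathbb R/\lambda\mathbb Z$. Otherwise let $\mathbb T$ be a single point. In both cases, $\mathcal W$ consists of the functions of

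$$\chi(u,y)=\psi(u)-y\in\mathbb T.$$

This variable is uniform under $\mu$, and $\chi\circ\phi_s=\chi+s$. By (D2), $\psi$ depends only on $u^-$, and $\psi^+=\psi-I$ depends only on $u^+$, as elements of $\mathbb T$.

For a unifilar automaton whose state is determined by the past, $I$ is a function of the state and the future. Past and future are independent given the state, so $\psi$ is a function of the state. This gives the cycle criterion of Section III.

### 3. The renewal limit

Let $g(u^+)$ be a probability density, $f$ a test function, and $\bar f(\chi)=\mathbb E_\mu[f\mid\chi]$. As $s\to\infty$,

$$\mathbb E\big[g\,f(\Phi^+(u,s+G))\big]-\mathbb E\big[g\,\bar f(\psi^++s+G)\big]\to0. \tag{D3}$$

Indeed, (D1) replaces $\Phi^+(u,s+G)$ by $\phi_s\Phi(u,G-I)$. Under $gP$, the point $\Phi(u,G-I)$ has a density in $L^1(\mu)$. The function $f-\bar f(\chi)$ is bounded and lies in $\mathcal N$, so its contribution vanishes. What remains is the second term of (D3). ∎

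## Appendix E: The rate of the threshold factorisation

### 1. An exact balance

In (6), let $R$ be the number of $k\ge0$ with $b_k\le B$. Thus $\mathbb ER=B\varrho_n+1$. For the factor $w_k=u_{b_k+1}^{b_{k+1}}$, put

$$y_k=-\ln P(w_k)-s-G_k,\qquad I_k=\ln q_{\infty,|w_k|}(\theta^{b_k}u).$$

Then

$$S_{b_{k+1}}-S_{b_k}=s+G_k+y_k-I_k. \tag{E1}$$

Given the history up to $b_k$, these variables have uniform exponential tails:

- We have $I_k\le\ln D$. Given $G_k$, the possible factors form a prefix-free set, so $P(I_k<-x)\le e^{-x}$.
- At a level $\sigma=s+G_k\ge0$, domination and (A1) bound the probability of $y_k>x$ by $D\alpha e^{-\sigma-x}\#\{w:P(w)\ge e^{-\sigma}\}\le Ce^{-x}$.
- At a negative level, $y_k\le C+|G_k|$.

Write $\langle X\rangle=\mathbb E\sum_{k<R}X_k/\mathbb ER$ for the average over factors. Let $\pi_s$ be the law of $\theta^{b_k}u$ under this average. The event $\{k<R\}$ is determined by the history up to $b_k$. So under $\pi_s$ the future given the past has its usual conditional law, and $G_k$ is an independent Gumbel variable, of mean $\gamma$.

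The tail bounds show that the largest of the first $B+1$ increments (E1) has mean $O(s)$. Hence $\mathbb ES_{b_R}=hB+O(s)$. Summing (E1) gives $\mathbb ER\asymp B/s$ and

$$h/\varrho_n=s+\gamma+\langle y\rangle-\langle I\rangle+o(1). \tag{E2}$$

### 2. Memory at factor ends is local

Put $\Delta_m=\sup_{\ell\ge m}|\ln q_{\infty,\ell}-\ln q_{m,m}|$. We claim that, for every $\epsilon>0$,

$$\lim_{m\to\infty}\limsup_{s\to\infty}\pi_s(\Delta_m>\epsilon)=0. \tag{E3}$$

Let $M=\lfloor s/(8\ln\alpha)\rfloor$. Given its history, a factor has length at most $2M$ with probability at most

$$D\big[\alpha^{2M}e^{-s/2}+P(G<-s/2)\big]\to0.$$

We may therefore restrict attention to ends $t=b_k$ whose preceding factor is longer than $2M$.

Choose the multiple $t_0$ of $M$ with $j=t-t_0\in[M,2M)$. The chain rule gives

$$(\ln q_{\infty,\ell}-\ln q_{j,\ell})(\theta^tu)=(\ln q_{\infty,j+\ell}-\ln q_{\infty,j})(\theta^{t_0}u).$$

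The right side has modulus at most $2O_M(\theta^{t_0}u)$. Each $t_0$ serves at most one of the ends considered. By stationarity and (A3), the ends where this bound exceeds $\epsilon/2$ have weight at most

$$\frac{(B/M+1)\,P(O_M>\epsilon/4)}{\mathbb ER}\to0.$$

It remains to control

$$\sup_{m\le j\le2M,\ \ell\ge m}|\ln q_{j,\ell}-\ln q_{m,m}|(\theta^{b_k}u).$$

This is at most $2O_m(\theta^{b_k}u)$, and for the ends considered it involves only symbols after $b_{k-1}$. By domination, it exceeds $\epsilon/2$ with conditional probability at most $D\,P(O_m(\theta^{b_1}u)>\epsilon/4)$.

By (D1), the law of $\theta^{b_1}u$ is within $o(1)$ in total variation of a family that is uniformly absolutely continuous with respect to $P$. So (A3) proves (E3).

### 3. The limiting law of a factor end

Take any sequence $n\to\infty$. Pass to a subsequence along which $s\to\sigma$ in $\mathbb T$ and the averaged law of $(\theta^{b_{k+1}}u,y_k)$ converges weakly to some $\mu'$. The tail bounds provide tightness. Shifting $k$ by one changes the averaged laws by $O(1/\mathbb ER)$, so $\pi_s$ converges weakly to the first marginal $\pi$ of $\mu'$.

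The future marginal of $\pi_s$ has density

$$g_s=\int q(u^-,\cdot)\,\pi_s(du^-).$$

Define $g_{s,m}$ in the same way with $q_{m,m}$ in place of $q$. Both kernels are probability densities in the future variable, so

$$\|g_s-g_{s,m}\|_1\le2\int(1-q_{m,m}/q)_+\,d\pi_s.$$

By (E3), the upper limit of this bound tends to zero as $m\to\infty$. For fixed $m$, $g_{s,m}$ converges, since it involves finitely many cylinder probabilities. Thus $g_s$ converges in $L^1(P^+)$ to the density $g$ of the future marginal of $\pi$.

The end of a factor is $\Phi^+(\theta^{b_k}u,s+G_k)$. A test function of this point depends only on the future and on $G_k$, apart from an event of vanishing probability. Hence (D3) gives

$$\mu'=F(\chi)\,\mu,$$

where $F$ is the density of $\psi^++\sigma+G$ under $gP^+$, relative to the uniform law on $\mathbb T$. In the non-lattice case this says $\mu'=\mu$. Factor ends are thus weighted by their surprisal.

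In the lattice case, $\pi\ll P$, so $\psi^+=\chi+y-I$ holds $\mu'$-almost surely. Therefore $F$ is an invariant density of the Markov chain on $\mathbb T$

$$z\mapsto z+y-I+\sigma+G,\qquad(u,y)\sim\mu(\,\cdot\mid\chi=z).$$

The density of $G$ modulo $\lambda$ is continuous and strictly positive. By Doeblin's contraction, the invariant density $F_\sigma$ is unique and is continuous in $\sigma$ in $L^1$. Since $\mathbb Ee^{-\mathrm itG}=\Gamma(1+\mathrm it)$, the Fourier series of that density also gives $|F_\sigma-1|\le\epsilon_\lambda$.

Uniform integrability now gives $\langle y\rangle\to\int y\,d\mu'$.

By (E3), $I_k$ is approximated in probability by $\ln q_{m,m}(\theta^{b_k}u)$, which depends on finitely many symbols. Moreover, $\ln q_{m,m}\to I$ $\pi$-almost surely. So $I_k$ converges in law to $I$ under $\pi$, and uniform integrability gives $\langle I\rangle\to\int I\,d\mu'$.

The initial sequence was arbitrary, so (E2) proves (9) with

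$$A(s)=\gamma+\int(y-I)\,F_s(\chi)\,d\mu, \tag{E4}$$

where $F_s=1$ in the non-lattice case. Finally,

$$\int y\,d\mu=\frac{\mathbb E[\iota_0^2]}{2h},\qquad\int I\,d\mu=E_*.$$

These give $A_0$, and $|F_s-1|\le\epsilon_\lambda$ gives the stated bound on $A-A_0$. ∎

## Appendix F: A finitary source with a large bias

### 1. The source

For $k\ge1$, put $M=2^k$ and $T=4^k$. A *cell* consists of $T$ fresh fair bits followed by a copy of the last $M$ of them. A *train* of type $k$ consists of the header $\#1^{k-1}0$ followed by $T$ independent cells.

Concatenate independent trains, choosing type $k$ with probability $p_k\propto k^{-3}16^{-k}$. The mean length is finite, so there is a stationary ergodic version. Type $k$ occupies a fraction of time of order $k^{-3}$.

The last $\#$ locates the current train, and $1/128\le p_{k+1}/p_k\le1/16$. Hence the surprisal is bounded. A complete train has surprisal $T^2\ln2+\ln(1/p_k)$.

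Past and future are independent given the type, the position in the train, and the bits waiting to be copied. For type $k$, the position has entropy $O(k)$, and the mean number of waiting bits is at most $2M^2/T=2$. Thus $E\le C\sum_kk^{-2}<\infty$. Since $\iota_0$ is bounded, $E_*$ is finite too.

### 2. Factors inside trains

Fix a large $k$ and take $N=2^{T+M/2}$. The expected number $n_k$ of type-$k$ trains inside $[1,N]$ is of order $Nk^{-3}T^{-2}$.

A *link* is the copied part of one cell together with the fresh bits of the next. Each train has $T-1$ disjoint links. Condition on the types and positions of all trains, and consider the event that a link also occurs $d$ places earlier.

- For every $d\ge1$, each of its $T$ fresh bits must equal an earlier symbol. This has probability at most $2^{-T}$.
- If $d>M$, the $M$ original bits that were copied must also equal the symbols $d-M$ places before them. The probability is then at most $2^{-T-M}$.

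So a link has an earlier occurrence within $[1,N]$ with probability at most $M2^{-T}+2^{-M/2}\le1/T$.

A link with no earlier occurrence contains the last symbol of a factor. A train therefore contains on average at least $T-3$ whole factors. If $C_1$ counts the whole factors inside these trains, then $\mathbb EC_1\ge n_k(T-3)$.

### 3. The other factors

Given the string up to $t<N$, the repeated word $u_{t+1}^{\eta(t)-1}$ is a prefix of one of at most $N$ known periodic strings. A union bound gives

$$P(S_{\eta(t)-1}-S_t>\ln N+x)\le e^{-x}.$$

Put $\Lambda=\ln N+2\ln\ln N+\sup\iota$. Summing over all $t<N$, the total surprisal of factors in excess of $\Lambda$ has mean at most $N/\ln^2N$. With $C_2=C_{LZ}(N)-C_1$, it follows that

$$hN=\mathbb ES_N\le\Lambda\,\mathbb EC_2+\frac N{\ln^2N}+n_k[T^2\ln2+O(k)].$$

Since $\Lambda\ge(T+M/2)\ln2$,

$$\Lambda\,\mathbb EC_{LZ}(N)\ge hN-\frac N{\ln^2N}+n_k\big[\tfrac12TM\ln2-O(T)\big]\ge hN+cNk^{-3}2^{-k}.$$

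Finally, $\Lambda=[1+O(k4^{-k})]\ln N$, while $2^k\asymp(\ln N)^{1/2}$ and $k\asymp\ln\ln N$. Theorem 2 follows. ∎
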